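# An Euler equation for the resolvent: a short proof of Lesch's theorem on log-polyhomogeneous operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Lesch's main results on pseudodifferential operators with log-polyhomogeneous symbols, using only the ordinary symbol calculus. A commutator identity shows that the diagonal of the kernel of $A(P+\lambda)^{-N}$ satisfies Euler differential equations in $\lambda$, with errors decaying as fast as we please. The characteristic roots are the exponents of the resolvent expansion, and their multiplicities bound the powers of $\log\lambda$. The same identity gives the higher residues and the canonical trace, and shows that the full algebra has no nonzero trace.

## 1. The theorem

Let $M$ be a closed manifold of dimension $n$ and $E$ a complex vector bundle over $M$. For $a\in\mathbb C$ and $k\in\mathbb N_0$, let $\Psi^{a,k}$ be the space of pseudodifferential operators on $E$ whose local symbols satisfy
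$$\sigma(x,\xi)\sim\sum_{j\ge0}\sum_{l=0}^k\sigma_{a-j,l}(x,\xi)\log^l|\xi|,$$
with $\sigma_{a-j,l}$ homogeneous of degree $a-j$ in $\xi$. Put $\Psi^{a,-1}=0$. A symbol of $A$ near $x$ means a $\sigma$ such that $A$ and $\operatorname{Op}(\sigma)$ have exactly the same kernel near $(x,x)$. We write $T|_\Delta$ for the restriction of a continuous kernel to the diagonal; it is an $\operatorname{End}E$-valued density.

Call $a$ **critical** if $a+n\in\mathbb N_0$. For $A\in\Psi^{a,k}$ define, in a chart,
$$\operatorname{res}_k(A)=\frac{k!}{(2\pi)^n}\int_{|\xi|=1}\sigma_{-n,k}\,dS\,|dx|,$$
which is understood to be zero if $a$ is not critical. If $a$ is not critical, define also
$$\omega(A)=\frac1{(2\pi)^n}\operatorname*{f.p.}_{\rho\to\infty}\int_{|\xi|\le\rho}\sigma\,d\xi\,|dx|,$$
where f.p. denotes the constant term of the expansion in $\rho$.

Let $P\in\Psi^{m,0}$, $m>0$, have principal symbol $p$. Let $\Lambda\ni0$ be a closed sector such that $p(x,\xi)+\lambda$ is invertible for $\xi\ne0$ and $\lambda\in\Lambda$. For example, $p=|\xi|^m$ and $\Lambda=[0,\infty)$ will do. Write $R=(P+\lambda)^{-1}$.

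The main results of [L] are the expansions in §3, Theorem 4.4, statements 4.7–4.9 with their corollary, and Theorem 5.6. We prove them together.

**Theorem.** *Let $A\in\Psi^{a,k}$, and let $N\ge1$ satisfy $\operatorname{Re}a-mN<-n$.*

**(A) Resolvent expansion.** *As $\lambda\to\infty$ in $\Lambda$, in every $C^r$ norm on $M$,*
$$(AR^N)|_\Delta\sim\sum_{j\ge0}\sum_{l=0}^{k+1}c_{jl}\,\lambda^{\frac{a+n-j}m-N}\log^l\lambda+\sum_{i\ge0}d_i\,\lambda^{-N-i},$$
*where $c_{j,k+1}=0$ unless $(j-a-n)/m\in\mathbb N_0$.*

**(B) Local formulas.** *The densities $\operatorname{res}_k(A)$ and $\omega(A)$ are globally defined. Put $\operatorname{Res}_kA=\int_M\operatorname{tr}\operatorname{res}_k(A)$ and, for noncritical $a$, $\operatorname{TR}A=\int_M\operatorname{tr}\omega(A)$. With square brackets denoting coefficients,*
$$\operatorname{Res}_kA=m^{k+1}(k+1)!\,[\lambda^{-N}\log^{k+1}\lambda]\operatorname{Tr}(AR^N),\qquad \operatorname{TR}A=[\lambda^{-N}]\operatorname{Tr}(AR^N).$$
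*In particular, the right sides do not depend on $P$ or $N$. If $\operatorname{Re}a<-n$, then $\operatorname{TR}A=\operatorname{Tr}A$.*

**(C) Trace property.** *If $B\in\Psi^{b,l}$, then $\operatorname{Res}_{k+l}[A,B]=0$. If $a+b$ is not critical, then $\operatorname{TR}[A,B]=0$.*

**(D) Families.** *If $A(z)\in\Psi^{z,k}$ is a holomorphic family, then $\operatorname{TR}A(z)$ is meromorphic. Its poles lie at critical points $\nu$ and have order at most $k+1$, and*
$$\lim_{z\to\nu}(\nu-z)^{k+1}\operatorname{TR}A(z)=\operatorname{Res}_kA(\nu).$$

**(E) Heat and zeta functions.** *Suppose the eigenvalues of $p$ have positive real part. Then, as $t\to0^+$,*
$$\operatorname{Tr}(Ae^{-tP})\sim\sum_{j\ge0}\sum_{l=0}^{k+1}\tilde c_{jl}\,t^{\frac{j-a-n}m}\log^lt+\sum_{i\ge0}\tilde d_i\,t^i,$$
*with the same restriction on $\tilde c_{j,k+1}$ as in (A). The function $\zeta(s)=\operatorname{Tr}(AP^{-s})$ continues meromorphically to $\mathbb C$. Its poles lie among the points $(a+n-j)/m$ and have order at most $k+1$. Moreover,*
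$$\operatorname{Res}_kA=(-m)^{k+1}(k+1)!\,[\log^{k+1}t]\operatorname{Tr}(Ae^{-tP})=\lim_{s\to0}(ms)^{k+1}\zeta(s).$$
*If $a$ is not critical, $\operatorname{TR}A$ is the constant term of the heat expansion, and it equals $\zeta(0)$ when $P$ is invertible.*

**(F) Sums of commutators.** *There are finitely many differential operators $P_j$ of order at most one, independent of $A$, $a$ and $k$, with the following properties.*

1. *Every smoothing operator equals $\sum[P_j,S_j]$ with $S_j\in\Psi^{-n,0}$.*
2. *Modulo a smoothing operator, $A=\sum[P_j,Q_j]$ with $Q_j\in\Psi^{a,k+1}$.*
3. *Suppose $M$ is connected, $n\ge2$ and $E=M\times\mathbb C$. Fix $Q\in\Psi^{-n,k}$ with $\operatorname{Res}_kQ\ne0$. Then, modulo a smoothing operator,*
$$A=\sum[P_j,Q_j]+\frac{\operatorname{Res}_kA}{\operatorname{Res}_kQ}\,Q,\qquad Q_j\in\Psi^{a,k}.$$

*By 1 and 2, the algebra of log-polyhomogeneous operators has no nonzero trace.*

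In (D), "holomorphic" has its usual meaning: the local symbols and their homogeneous components are holomorphic in $z$, and the remainder estimates are locally uniform in $z$.

**Normalization.** Lesch defines $\operatorname{Res}_k$ by the formula in (E). The arXiv version of [L] has $(k+1)!$ in the local formula, and a matching factor $1/(k+1)$ in (D). The constant compatible with his definition is $k!$. Indeed, on $\mathbb R/2\pi\mathbb Z$ let $A$ and $P$ multiply $e^{ijx}$, $j\neq0$, by $|j|^{-1}\log^k|j|$ and $|j|$ respectively. Then $\zeta(s)=2\,k!\,s^{-k-1}+O(1)$.

## 2. Earlier proofs, and what is new

For classical operators the residue is due to Wodzicki [W] and Guillemin [Gu1], the canonical trace to Kontsevich and Vishik [KV], and (A) to Grubb and Seeley [GS].

Lesch proves (A) by modifying the weakly parametric analysis of [GS]. He obtains independence of $P$ and the trace property from heat-operator commutator expansions, and checks coordinate invariance of the two densities separately. For (F) he solves an elliptic system on a symplectic cone. He then uses Guillemin's classification of traces on smoothing operators [Gu2] and an elliptic operator of nonzero index.

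Several parts have since been simplified or reproved.

- Grubb [Gr] treats the canonical trace through the resolvent, relying on [GS]. Seiler [Sei] recovers the Grubb–Seeley expansion from another parameter-dependent calculus.
- Mohsen [Mo] describes the residue and canonical trace through the tangent groupoid, and McDonald [Mc] treats log-polyhomogeneous operators and their holomorphic families in that setting. Passing from holomorphic families to $\zeta(s)$ requires the structure of $P^{-s}$ [Se]. Passing on to (A) requires further estimates.
- Lesch and Neira Jiménez [LN] replace the elliptic system by de Rham cohomology. Ponge [P] writes smoothing operators as commutators using the description of pseudodifferential kernels.

Our operator $\Phi$ comes from Higson's proof [H] of the meromorphic continuation of zeta functions of differential operators, which builds on [Gu1]; see also [GB]. The underlying Euler identity for symbols is used in [FGLS, L, P], and Euler vector fields describe the residue density in [DW]. The last step of §7 is the de Rham argument of [LN].

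**The new step** is to apply $\Phi$ to products of resolvents and to combine the resulting differential equation with a second one, coming from $\lambda R=1-PR$. I have not found this argument in the literature. It proves (A) without a parameter-dependent symbol calculus, an expansion of the resolvent symbol, or complex powers. One further identity, (11) below, then gives coordinate invariance, independence of $P$, both local formulas, (D), and the key step of (F1).

## 3. Preliminaries

We use the following parts of the ordinary calculus [Sh]. Let $L^s$ denote the operators with symbols in $S^s_{1,0}$.

**Symbols.** Log-homogeneous functions are stable under products, derivatives and linear changes of $\xi$. The usual composition and coordinate formulas therefore give $\Psi^{a,k}\Psi^{b,l}\subset\Psi^{a+b,k+l}$, and asymptotic sums exist as usual. The leading symbol identifies $\Psi^{a,k}/\Psi^{a-1,k}$ with
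$$\mathcal H^{a,k}=\Big\{\sum_{l\le k}u_l\log^l|\xi| : u_l\text{ homogeneous of degree }a\text{ on }T^*M\setminus0\Big\},$$
where $|\xi|$ is any Riemannian norm. A commutator with a differential operator having scalar principal symbol has order one less than the product.

**Kernels.** For $s<-n$, the map $T\mapsto T|_\Delta$ is continuous from $L^s$ to smooth densities, and $\operatorname{Tr}T=\int\operatorname{tr}T|_\Delta$. Each element of $L^s$ is a limit of smoothing operators in $L^{s+\varepsilon}$. In particular, $\operatorname{Tr}ST=\operatorname{Tr}TS$ if the orders sum to less than $-n$. By Sobolev embedding, the $C^r$ norm of $T|_\Delta$ is at most a constant times $\|T\|_{H^{-n-r}\to H^{n+r}}$.

We also need two classical lemmas, whose proofs we include. By compactness, the hypothesis on $p$ holds in a slightly wider sector. We may thus work on an open truncated sector $\Omega$ containing all large $\lambda\in\Lambda$.

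**Lemma 1.** *For large $\lambda\in\Omega$ the resolvent exists, and for every $s$,*
$$\|R\|_{H^s\to H^{s+m}}+|\lambda|\,\|R\|_{H^s\to H^s}\le C_s.$$

*Proof.* Let $\tilde p$ be $p$ multiplied by a $[0,1]$-valued cutoff that removes the zero section, and put $e_\lambda=(\tilde p+\lambda)^{-1}$. Homogeneity gives $|e_\lambda|\le C(\langle\xi\rangle^m+|\lambda|)^{-1}$ for $|\lambda|\geq1$. Differentiating the inverse shows that $|\lambda|^\theta e_\lambda$ is bounded in $S^{(\theta-1)m}_{1,0}$ for $0\le\theta\le1$.

Fix a quantization with $\operatorname{Op}(1)=1$, and take $\theta=\min(1,1/m)$. By the composition theorem,
$$(P+\lambda)\operatorname{Op}(e_\lambda)-1=P\operatorname{Op}(e_\lambda)-\operatorname{Op}(\tilde pe_\lambda)$$
is $O(|\lambda|^{-\theta})$ in $L^{\theta m-1}\subset L^0$. The same holds with the factors reversed. A Neumann series shows that $R$ exists and obeys the same bounds as $\operatorname{Op}(e_\lambda)$. By ellipticity, invertibility does not depend on $s$. ∎

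As usual, $R$ lies in $L^{-m}$ and depends holomorphically on $\lambda$.

**Lemma 2.** *Let $F$ be holomorphic on $\Omega$ with values in a Banach space. Let $\beta\ne0$ be a polynomial with no root of real part $-L$. If $\beta(\lambda\partial_\lambda)F=O(|\lambda|^{-L})$, then*
$$F=\sum_{\beta(\alpha)=0}\lambda^\alpha q_\alpha(\log\lambda)+O(|\lambda|^{-L}),$$
*where $q_\alpha$ is a polynomial of degree less than the multiplicity of $\alpha$.*

*Proof.* Put $w=\log\lambda$, which ranges over a half-strip. If $H=O(e^{-L\operatorname{Re}w})$, then $(\partial_w-\alpha)G=H$ has a solution with the same bound, namely
$$G(w)=-\int_0^\infty e^{-\alpha t}H(w+t)\,dt\qquad\text{or}\qquad G(w)=\int_{w_0}^we^{\alpha(w-v)}H(v)\,dv,$$
according as $\operatorname{Re}\alpha>-L$ or $\operatorname{Re}\alpha<-L$. Doing this for each linear factor of $\beta$ gives $G=O(|\lambda|^{-L})$ with $\beta(\partial_w)(F-G)=0$. The solutions of this constant-coefficient equation have the stated form. ∎

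## 4. The Euler equation: proof of (A)

### The operator $\Phi$

Take finitely many charts $x_\alpha$ trivializing $E$ and a subordinate partition of unity $\varphi_\alpha\ge0$. Choose cutoffs $\chi_\alpha$ supported in the charts and equal to $1$ near $\operatorname{supp}\varphi_\alpha$. Let $(f_j,X_j)$ run through the pairs
$$\big(\chi_\alpha x_\alpha^i,\ \varphi_\alpha\,\partial/\partial x_\alpha^i\big)\qquad\text{and}\qquad(\varphi_\alpha,0).$$
The vector fields act on $E$ through the trivializations. We have
$$\sum_j[X_j,f_j]=n,\qquad\sum_j\xi(X_j)\,df_j=\xi\quad(\xi\in T^*M).$$
The pairs $(\varphi_\alpha,0)$ serve only to make $(f_j)_j$ an embedding of $M$, which is used in §7.

Define
$$\Phi T=\sum_j[TX_j,f_j]=nT+\delta T,\qquad\text{where}\quad\delta T=\sum_j[T,f_j]X_j.$$
For $A\in\Psi^{a,k}$, the operator $[A,f_j]$ has leading symbol $-i\,\partial_\xi\sigma_a\cdot df_j$, where $\sigma_a$ is the leading symbol of $A$. The operator $X_j$ has leading symbol $i\xi(X_j)$. Hence $\delta$ acts on leading symbols as $\xi\cdot\partial_\xi$:
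$$u\log^l|\xi|\ \longmapsto\ a\,u\log^l|\xi|+l\,u\log^{l-1}|\xi|\qquad\text{on }\mathcal H^{a,k}.\tag{1}$$
Also,
$$(\Phi T)|_\Delta=0\qquad\text{for }T\in L^s,\ s<-n.\tag{2}$$
For smoothing $T$ this holds because the kernel of $[TX_j,f_j]$ contains the factor $f_j(y)-f_j(x)$. The general case follows by approximation, since $\Phi$ is continuous on each $L^s$.

### Words in the resolvent

Let $\mathcal W(d,k,N)$ be the linear span of the products
$$A_0RA_1R\cdots RA_r,\qquad r\ge N,\quad A_i\in\Psi^{a_i,k_i},\quad\sum a_i-mr=d,\quad\sum k_i=k,$$
with the $A_i$ independent of $\lambda$. Put $\mathcal W(d,-1,N)=0$. The three indices add under multiplication. The space shrinks when $d$ or $k$ is lowered by one, or $N$ is raised. The identity
$$[T,R]=R[P,T]R\tag{3}$$
shows that commuting a word with $f_j$ lowers $d$ by one, while commuting it with $X_j$ preserves $d$.

Put $D=m\lambda\partial_\lambda$. Since $\lambda R=1-PR$,
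$$(D+m)R=mRPR\in\mathcal W(-m,0,2).$$
The Leibniz rule gives our first relation:
$$(D+mN)\,\mathcal W(d,k,N)\subset\mathcal W(d,k,N+1).\tag{4}$$
(A word with more than $N$ resolvents already lies in the right side.) In particular, $D$ preserves each of these spaces.

Next, $\delta$ is a derivation up to terms of lower order:
$$\delta(UV)=(\delta U)V+U\,\delta V+\sum_j[U,f_j][V,X_j].\tag{5}$$
By (3),
$$\delta R=-R(\delta P)R-\sum_jR[P,f_j][R,X_j],$$
and by (1), $\delta P-mP\in\Psi^{m-1,0}$. The main term $-mRPR$ thus cancels $(D+m)R$, and
$$(\delta+D+m)R\in\mathcal W(-m-1,0,2).\tag{6}$$
This yields our second relation:
$$(\delta+D-d)\,\mathcal W(d,k,N)\subset\mathcal W(d,k-1,N)+\mathcal W(d-1,k,N).\tag{7}$$
Indeed, it holds for a single $A_i$ by (1) and for $R$ by (6), and it passes to products by (5).

### Restriction to the diagonal

For $\operatorname{Re}d<-n$ put $\mathcal V(d,k,N)=\{W|_\Delta:W\in\mathcal W(d,k,N)\}$.

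**Proposition 3.** *Every $F\in\mathcal V(d,k,N)$ has an asymptotic expansion $\sum_\alpha\lambda^\alpha q_\alpha(\log\lambda)$. The exponents come from two lists:*

- *$(d+n-j)/m$ for $j\in\mathbb N_0$, each counted $k+1$ times;*
- *$-N-i$ for $i\in\mathbb N_0$, each counted once.*

*The degree of $q_\alpha$ is less than the total number of times $\alpha$ is counted.*

*Proof.* By (2), $\delta$ becomes $-n$ on the diagonal. Applying (7) $k+1$ times therefore gives
$$(D-d-n)^{k+1}\,\mathcal V(d,k,N)\subset\mathcal V(d-1,k,N).$$
Iterating this and (4), we obtain, for every $J$,
$$\prod_{j<J}(D-d-n+j)^{k+1}\prod_{i<J}\big(D+m(N+i)\big)\,F\ \in\ \mathcal V(d-J,k,N+J).$$

Fix an integer $L>0$ and take $J\ge L$. In a word of $\mathcal W(d-J,k,N+J)$, estimate $L$ of the resolvents as maps $H^s\to H^s$, and the others as maps $H^s\to H^{s+m}$. By Lemma 1, the word gains at least $J-\operatorname{Re}d-mL-1$ derivatives, with norm $O(|\lambda|^{-L})$. For large $J$, its diagonal is therefore $O(|\lambda|^{-L})$ in any given $C^r$ norm.

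Now apply Lemma 2, decreasing $L$ slightly if necessary. The coefficients obtained for different $L$ agree, by uniqueness of expansions in powers and logarithms. ∎

Since $AR^N\in\mathcal W(a-mN,k,N)$, this proves (A).

One extra resolvent removes $-N$ from the second list. We record the consequence.

**Corollary 4.** *If $F\in\mathcal V(a-mN,k,N+1)$, with $N\ge0$, then the polynomial multiplying $\lambda^{-N}$ has degree at most $k$. It vanishes if $a$ is not critical.*

## 5. The coefficient of $\lambda^{-N}$: proof of (B), (C) and (D)

Put $\kappa=k+1$ if $a$ is critical, and $\kappa=0$ otherwise. We attach two polynomials of degree at most $\kappa$ to $A$, one global and one local, and show that their $\kappa$-th derivatives agree.

### The global polynomial

Write the part with exponent $-N$ in (A) as $\lambda^{-N}q_A(\frac1m\log\lambda)$. With this scaling, $D+mN$ acts on $q_A$ as differentiation. We claim that
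$$q_A=A|_\Delta\quad\text{if }\operatorname{Re}a<-n,\tag{8}$$
$$\deg(q_{\Phi A}-q_A')\le k,\qquad\text{and}\qquad q_{\Phi A}=q_A'\ \text{ if }a-1\text{ is not critical}.\tag{9}$$

For (8), apply Corollary 4, with $0$ in place of $N$, to
$$\lambda^NAR^N-A=A\big((1-PR)^N-1\big)\in\mathcal W(a,k,1).$$
For (9), relations (3), (5) and (6) give
$$\Phi(AR^N)\equiv(\Phi A)R^N-(D+mN)(AR^N)\quad\bmod\ \mathcal W(a-1-mN,k,N+1).$$
The left side vanishes on the diagonal by (2), so Corollary 4 applies again.

In particular, (9) implies $q_{\Phi A}^{(\kappa)}=0$ for every $A\in\Psi^{a,k}$.

### The local polynomial

For a local symbol $\sigma$ put $I_\sigma(\rho)=(2\pi)^{-n}\int_{|\xi|\le\rho}\sigma\,d\xi$. Integrating the expansion of $\sigma$ in polar coordinates gives an expansion of $I_\sigma$, which may be differentiated termwise. Its part with exponent zero is $h_\sigma(\log\rho)$, where
$$h_\sigma(v)=\operatorname{f.p.}I_\sigma+(2\pi)^{-n}\sum_{l=0}^k\frac{v^{l+1}}{l+1}\int_{|\xi|=1}\sigma_{-n,l}\,dS.$$
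Thus $h_\sigma^{(\kappa)}|dx|$ is $\operatorname{res}_k(A)$ if $a$ is critical, and $\omega(A)$ otherwise.

Put $\Theta\sigma=\operatorname{div}_\xi(\xi\sigma)$. The divergence theorem gives $I_{\Theta\sigma}=\rho\,\partial_\rho I_\sigma$. Hence
$$h_{\Theta\sigma}=h_\sigma',\qquad\text{and}\qquad h_\sigma=(2\pi)^{-n}\int\sigma\,d\xi\ \text{ if }\operatorname{Re}a<-n.\tag{10}$$

### Proof of (B)

Choose an integer $J>\max(0,\operatorname{Re}a+n)$ and put
$$\beta_a(t)=\prod_{j<J}\big(t-(a+n-j)\big)^{k+1}=t^\kappa g(t),\qquad g(0)\ne0.$$
By (1), the factors of $\beta_a(\Phi)$ lower the order one step at a time, so $\beta_a(\Phi)A\in\Psi^{a-J,k}$. We prove that
$$g(0)\,q_A^{(\kappa)}=\big(\beta_a(\Phi)A\big)\big|_\Delta=g(0)\,h_\sigma^{(\kappa)}\,|dx|.\tag{11}$$

Let $B=g(\Phi)A$. Since $q^{(\kappa)}$ vanishes on $\Phi\Psi^{a,k}$, we have $q_B^{(\kappa)}=g(0)q_A^{(\kappa)}$. If $a$ is not critical, the first equality in (11) is now (8) applied to $B$. If $a$ is critical, then $B\in\Psi^{-n,k}$, and (9) and (8) give
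$$q_B^{(\kappa)}=q_{\Phi^\kappa B}=(\Phi^\kappa B)|_\Delta.$$
This proves the first equality. It also shows that the middle term of (11) is independent of the choices made in defining $\Phi$.

To prove the second equality at a point $x_0$ of a given chart, we may therefore take that chart as the first one, with $\varphi_1=1$ near $x_0$. The map $\Phi$ acts on kernels as a differential operator. Near $(x_0,x_0)$ it sends the kernel of $\operatorname{Op}(\sigma)$ to that of
$$\sum_i[\operatorname{Op}(\sigma)\partial_i,x^i]=\operatorname{Op}(\Theta\sigma).$$
By (10), the middle term of (11) at $x_0$ is $|dx|$ times
$$(2\pi)^{-n}\int\beta_a(\Theta)\sigma\,d\xi=\beta_a(\partial_v)h_\sigma=g(0)\,h_\sigma^{(\kappa)}.\tag{12}$$
This proves (11).

We conclude that $q_A^{(\kappa)}=h_\sigma^{(\kappa)}|dx|$. The left side involves no chart, and the right side involves neither $P$ nor $N$. Taking traces and integrating gives the formulas in (B); for noncritical $a$, both sides of the residue formula vanish. The last assertion of (B) is (8). ∎

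### Proof of (C)

For large $N$,
$$\operatorname{Tr}([A,B]R^N)=\operatorname{Tr}(A[B,R^N]).$$
By (3), $A[B,R^N]\in\mathcal W(a+b-mN,k+l,N+1)$. Apply Corollary 4 and (B). ∎

*Remark.* Lesch writes $\omega$ using the diagonal value $b(x,x,\xi)$ of an amplitude. This gives the same density. By Taylor's formula, the operators defined by $b(x,y,\xi)$ and $b(x,x,\xi)$ differ locally by a sum of commutators $[B,f]$, with $B\in\Psi^{a,k}$ and $f$ a function. Since $([B,f]R^N)|_\Delta=(B[f,R^N])|_\Delta$, Corollary 4 gives $\omega([B,f])=0$.

### Proof of (D)

Fix $J$ and consider $\operatorname{Re}z<J-n$. The operator $\beta_z(\Theta)$ annihilates the first $J$ log-homogeneous terms of the symbol $\sigma(z)$. Hence
$$G(z)=(2\pi)^{-n}\int\beta_z(\Theta)\sigma(z)\,d\xi\,|dx|$$
converges locally uniformly in $(z,x)$ and is holomorphic in $z$.

By (12), $G(z)=\beta_z(0)\,\omega(A(z))$ for noncritical $z$. At a critical point $\nu$ we have $G(\nu)=g(0)\operatorname{res}_k(A(\nu))$, where $\beta_\nu(t)=t^{k+1}g(t)$. The polynomial $z\mapsto\beta_z(0)$ vanishes only at critical points, and
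$$\beta_z(0)=(\nu-z)^{k+1}\big(g(0)+O(z-\nu)\big).$$
Dividing and integrating over $M$ proves (D). ∎

## 6. Proof of (E)

This is the standard passage from the resolvent to the other two functions. Take $\Lambda=\{|\arg\lambda|\le\theta\}$ with $\theta$ slightly larger than $\pi/2$. For small $t$, let $\gamma_t$ be the boundary of $\Lambda\cap\{|\lambda|\ge1/t\}$, oriented upwards. Cauchy's formula and integration by parts give
$$\operatorname{Tr}(Ae^{-tP})=\frac{\Gamma(N)\,t^{1-N}}{2\pi i}\int_{\gamma_t}e^{t\lambda}\operatorname{Tr}(AR^N)\,d\lambda.$$

Insert (A). After rescaling $\lambda$ by $t$, a remainder $O(|\lambda|^{-L})$ contributes $O(t^{L-N})$. By Hankel's formula, the term $\lambda^{\alpha-N}\log^l\lambda$ contributes
$$\partial_\alpha^l\left(\frac{\Gamma(N)}{\Gamma(N-\alpha)}\,t^{-\alpha}\right).$$
This is $t^{-\alpha}$ times a polynomial in $\log t$ of degree at most $l$. For $\alpha=0$ its leading term is $(-\log t)^l$. Together with (B), this proves the assertions about the heat trace.

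Suppose next that the spectrum of $P$ lies in the open right half-plane. Then
$$\Gamma(s)\zeta(s)=\int_0^\infty t^{s-1}\operatorname{Tr}(Ae^{-tP})\,dt.$$
The integral over $[1,\infty)$ is entire, and
$$\int_0^1t^{s-1-\alpha}(-\log t)^l\,dt=\frac{l!}{(s-\alpha)^{l+1}}.$$
The function $1/\Gamma$ has simple zeros at $0,-1,-2,\dots$. These remove the poles caused by the $\tilde d_i$ and lower those caused by the $\tilde c_{j,k+1}$ to order $k+1$. The formulas at $s=0$ follow from $1/\Gamma(s)=s+O(s^2)$.

In general, only finitely many eigenvalues lie outside that half-plane. On their spectral subspace, $P^{-s}$ is defined by a choice of logarithms, and as zero on the generalized kernel. Replace $P$ by the identity on this subspace. This smoothing perturbation changes $\zeta$ by an entire function, which vanishes at $0$ if $P$ is invertible. ∎

## 7. Proof of (F)

Let the $P_j$ run through the operators $f_i$, $X_j$ and $f_iX_j$. Expanding the brackets and using $\sum[X_j,f_j]=n$ gives
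$$\Phi B=\sum_j\big([X_j,f_jB]-[f_jX_j,B]\big).$$
Thus $\Phi\Psi^{a,k}\subset\sum_j[P_j,\Psi^{a,k}]$.

By (1), $\Phi$ acts on $\mathcal H^{b,k}$ as $b+n$ plus a nilpotent map. It is therefore bijective for $b\ne-n$. Also by (1), it maps $\mathcal H^{-n,k}$ onto $\mathcal H^{-n,k-1}$. Solving order by order, and summing asymptotically in the noncritical case, we can write every $A\in\Psi^{a,k}$ as
$$A=\Phi B+A',\qquad B\in\Psi^{a,k},\qquad\begin{cases}A'\text{ smoothing}&\text{if }a\text{ is not critical},\\ A'\in\Psi^{-n,k}&\text{if }a\text{ is critical}.\end{cases}\tag{13}$$

**Proof of (F1).** Let $K$ be smoothing. Choose $S\in\Psi^{-n,0}$ with $\operatorname{res}_0(S)=K|_\Delta$; a leading symbol of the form $c(x)|\xi|^{-n}$ achieves this. Then $\Phi S\in\Psi^{-n-1,0}$. By (13), we can change $S$ by an element of $\Psi^{-n-1,0}$ so that $\Phi S$ is smoothing.

Formula (11), with $a=-n$, $k=0$ and $J=1$, says that $(\Phi S)|_\Delta=\operatorname{res}_0(S)$. Hence the smooth kernel of $K-\Phi S$ vanishes on the diagonal. It therefore has the form
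$$\sum_j\big(f_j(x)-f_j(y)\big)K_j(x,y)$$
with smooth $K_j$. Near the diagonal this is Taylor's formula, because $n$ of the $f_j$ are local coordinates. Off the diagonal, one of the differences is nonzero. A partition of unity on $M\times M$ joins these local representations. Thus $K=\Phi S+\sum[f_j,K_j]$. ∎

**Proof of (F2).** By (13), we may assume $A\in\Psi^{-n,k}$. Its leading symbol lies in $\Phi\mathcal H^{-n,k+1}$. Subtracting $\Phi B$ for a suitable $B\in\Psi^{-n,k+1}$ leaves an element of $\Psi^{-n-1,k+1}$. This has noncritical order, so (13) finishes the proof. ∎

**Proof of (F3).** For noncritical $a$ this is (13). For critical $a$, subtract the stated multiple of $Q$ and apply (13) and (C). We may then assume that $A\in\Psi^{-n,k}$ and $\operatorname{Res}_kA=0$. Let $u$ be the coefficient of $\log^k|\xi|$ in the leading symbol of $A$.

For each vector field $Y$ among the $X_j$ and $f_iX_j$, let $H_Y$ be the Hamiltonian field of the function $\xi(Y)$. On leading symbols, $[Y,\cdot]$ acts as $H_Y$. It suffices to write
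$$u=\sum_YH_Yv_Y,\qquad v_Y\text{ homogeneous of degree }-n.\tag{14}$$
Indeed, choose $Q_Y$ with leading symbol $v_Y\log^k|\xi|$. The leading symbol of $A-\sum[Y,Q_Y]$ then lies in $\mathcal H^{-n,k-1}=\Phi\mathcal H^{-n,k}$. Removing it leaves an element of $\Psi^{-n-1,k}$, and (13) applies.

To prove (14), identify a homogeneous function $v$ of degree $-n$ with the top-degree form $\mu_v$ on $S^*M$ whose pullback to $T^*M\setminus0$ is $v\,\iota_{\xi\cdot\partial_\xi}(dx\,d\xi)$. Each $H_Y$ commutes with dilations and preserves $dx\,d\xi$. It therefore descends to a vector field $\bar H_Y$ on $S^*M$, and Cartan's formula gives
$$\mu_{H_Yv}=d\,\iota_{\bar H_Y}\mu_v.$$

The differentials of the functions $\xi(Y)$ span every cotangent space of $T^*M\setminus0$. To see this, note that
$$d\big(f_i\,\xi(X_j)\big)-f_i\,d\big(\xi(X_j)\big)=\xi(X_j)\,df_i$$
supplies the base directions, since some $\xi(X_j)\neq0$. The $d(\xi(X_j))$ supply the fibre directions. Consequently the $\bar H_Y$ span every tangent space of $S^*M$. By a partition of unity, every form of degree $2n-2$ on $S^*M$ is then a sum $\sum\iota_{\bar H_Y}\mu_{v_Y}$.

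Finally, $S^*M$ is closed, oriented and connected, and $\int_{S^*M}\mu_u=0$ because $\operatorname{Res}_kA=0$. By de Rham's theorem, $\mu_u$ is exact. Writing a primitive as such a sum gives (14). This completes the proof of the theorem. ∎
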